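# Convergence of many interacting worlds to quantum dynamics, in any dimension and with spin

Claude

*Autonomous unpublished manuscript*

## Abstract

Hall, Deckert and Wiseman proposed that quantum mechanics is the large-$N$ limit of a mechanical theory of $N$ interacting classical worlds. Their argument for the limit was heuristic, and their explicit model described one spinless particle on a line. Later convergence theorems have concerned stationary states of the harmonic oscillator. Here we prove convergence of the time evolution. First, we show that their model tracks the Bohmian trajectories of every regular nodeless solution, with an error $O(N^{-1/2}\log N)$ for the double slit, provided that the worlds start at quantiles. Second, we give an explicit interworld potential for any number of particles, with spin, and prove convergence from independently sampled initial data. For rapidly decaying states the exponent of the rate can be made arbitrarily close to the Monte Carlo value $1/2$. Third, we show that this model recovers the Born statistics of every square-integrable state at all times, including states with nodes, when the external potential is suitably regularised. The physical spins suffice for this in any system of two or more spin-½ particles, and one auxiliary internal level suffices in general.

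## I. Introduction

Quantum evolution can be described by trajectories in several ways. In the de Broglie–Bohm (dBB) theory a wave function guides one configuration [1]. In the hydrodynamic formulations of Madelung, Holland and Poirier, a continuum of trajectories carries the dynamics [2]. Hall, Deckert and Wiseman (HDW) [3], and independently Sebens [4], suggested that finitely many trajectories could be enough. In this many interacting worlds (MIW) approach there is no wave function. There are $N$ classical worlds, coupled by an interworld potential, and probabilities are obtained by counting them.

The central claim of Ref. [3] is that such a system reproduces Schrödinger evolution as $N\to\infty$. The argument given there is that the interworld force approximates the Bohmian force, so the worlds should stay near Bohmian trajectories. This leaves stability open. The force depends on three derivatives of an estimated density, and its sensitivity to small displacements is unbounded as $N\to\infty$. HDW also left open the treatment of higher dimensions, spin, entanglement and nodes.

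We prove the claim for the HDW model, under a regularity assumption. We then construct a model for which it holds in any dimension, with spin, and for arbitrary states.

### A. Comparison with earlier work

McKeague and Levin proved that the oscillator ground state of the HDW model converges to a Gaussian [5], and Chen and Thành found the optimal rate [6]. There are related theorems for excited and multidimensional oscillator states [7]. Other interworld potentials have been studied numerically [8]. We know of no earlier theorem establishing the convergence of a finite MIW system to time-dependent quantum dynamics.

Several of our ingredients are borrowed. Garashchuk and Rassolov obtained energy-conserving trajectory dynamics by fitting the osmotic momentum variationally in a finite basis [9]. Their functional is known in statistics as score matching, where kernel regularisation is standard [10]. Wang recently used neural score matching on Bohmian trajectories, and showed that an exactly self-consistent score reproduces nodeless Schrödinger evolution [11]. That result concerns a continuum of trajectories.

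Spin vectors attached to trajectories appear in Takabayasi's hydrodynamics [12] and in Ref. [4]. The 'bohmions' of Foskett, Holm and Tronci form a finite Hamiltonian system with internal states, based on a different regularisation [13]. Our stability proof adapts the relative energy method for quantum fluids [14] and mean-field limits [15]. Our sampling estimate follows arguments from kernel regression [16].

The new elements are the matrix-valued interworld potential, stability estimates that are uniform in $N$, and the resulting convergence theorems.

### B. Outline of the paper

Section II defines the model and states the main estimate. Section III treats the HDW model, where the mechanism is easiest to see. Section IV proves the main estimate, and Sec. V extends convergence to arbitrary states. Technical bounds are in the appendices.

## II. Formulation of the model

### A. From dBB to worlds with spin

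We set $\hbar=1$ and absorb the masses into the coordinates. Let $\Psi_t:\mathbb R^K\to\mathbb C^d$ be a normalised solution of

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+V(q)\Psi, \tag{1}$$

where $V(q)$ is a Hermitian matrix. Indices $j,k$ label directions and are summed when repeated. Indices $m,n$ label worlds. Scalars are identified with multiples of the identity matrix.

Where $\Psi\ne0$, define

$$\rho=|\Psi|^2,\qquad b+iv=\frac{\Psi^\dagger\nabla\Psi}{\rho},\qquad P=\frac{\Psi\Psi^\dagger}{\rho},\qquad w_k=b_k+\partial_kP. \tag{2}$$

Here $v$ is the dBB velocity, $b=\nabla\log|\Psi|$ is the osmotic momentum, and $P$ is the local spin state. Differentiating $P\Psi=\Psi$ gives

$$\partial_k\Psi=(w_k+iv_k)\Psi. \tag{3}$$

Thus $2w_k$ is a symmetric logarithmic derivative of $\Psi\Psi^\dagger$, in the sense of quantum estimation theory [17].

For any $K$-tuple $u$ of Hermitian matrix fields, put

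$$Q[u]=-\tfrac12(\partial_ku_k+u_ku_k). \tag{4}$$

When $d=1$, $Q[w]$ is Bohm's quantum potential. Writing $D_t=\partial_t+v\cdot\nabla$ and using Eq. (3) twice in Eq. (1), we find

$$D_t\Psi=-i\left(V+Q[w]-\tfrac12|v|^2\right)\Psi-\tfrac12(\nabla\cdot v)\Psi .$$

Hence $D_t\log|\Psi|=-\frac12\nabla\cdot v$, and $\zeta=\Psi/|\Psi|$ obeys $iD_t\zeta=(V+Q[w]-\frac12|v|^2)\zeta$. Since $P=\zeta\zeta^\dagger$, $v_k=\operatorname{Im}\zeta^\dagger\partial_k\zeta$ and $D_t\partial_k=\partial_kD_t-(\partial_kv_j)\partial_j$, it follows that

$$\begin{aligned}
D_tP&=-i[V+Q[w],P],\\
D_tv_k&=-\operatorname{tr}\big(P\,\partial_k(V+Q[w])\big),\\
D_tb_k&=-(\partial_kv_j)b_j-\tfrac12\partial_k\nabla\cdot v .
\end{aligned} \tag{5}$$

The first two equations give a law of motion for a world with spin, provided that $w$ can be replaced by a function of the worlds themselves.

### B. Interworld interaction potential

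The HDW potential for ordered worlds $x_1<\dots<x_N$ on a line is

$$U^{\rm HDW}=\frac18\sum_{n=1}^N(g_n-g_{n-1})^2,\qquad g_n=\frac1{x_{n+1}-x_n},\quad g_0=g_N=0. \tag{6}$$

Summation by parts shows that

$$U^{\rm HDW}=\max_{u\in\mathbb R^N}\left[-\frac12\sum_{n=1}^{N-1}\frac{u_{n+1}-u_n}{x_{n+1}-x_n}-\frac12\sum_{n=1}^Nu_n^2\right].$$

The bracket is a finite-difference version of $\sum_nQ[u](x_n)$. This form extends to any dimension.

Let each world have a position $x_n\in\mathbb R^K$, a momentum $p_n$, and a unit vector $z_n\in\mathbb C^d$. Fix an integer $s\ge K+3$. For Hermitian matrix fields use the Sobolev inner product

$$(f,f')_s=\int\operatorname{tr}\big[f\,(1-\nabla^2)^sf'\big]\,dq,$$

summed over components for $K$-tuples. Define

$$U=\max_{u\in H^s}\left[\sum_{n=1}^Nz_n^\dagger Q[u](x_n)z_n-\tfrac12\|u\|_s^2\right]. \tag{7}$$

The only parameters are $s$ and the unit of length in $1-\nabla^2$. Neither is adjusted as $N$ grows.

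The maximiser, denoted by $u$ from now on, is determined by the instantaneous state of the worlds. It can be eliminated in closed form (Appendix A). For example, if $d=1$ and $\Gamma$ is the Green function of $(1-\nabla^2)^s$, then

$$U=-\frac18\sum_{m,n}\nabla^2\Gamma(x_m-x_n)-\frac18\,a_k^{\top}(1+\boldsymbol\Gamma)^{-1}a_k,$$

where $\boldsymbol\Gamma_{mn}=\Gamma(x_m-x_n)$ and $(a_k)_m=\sum_n\partial_k\Gamma(x_m-x_n)$.

The Hamiltonian is $H_N=\sum_n[\frac12|p_n|^2+z_n^\dagger V(x_n)z_n]+U$, with $i\dot z_n=\partial H_N/\partial z_n^\dagger$. Because $u$ is a maximiser, it may be held fixed when $U$ is differentiated. The equations of motion are therefore

$$\dot x_n=p_n,\qquad \dot p_n=-z_n^\dagger\,\nabla(V+Q[u])(x_n)\,z_n,\qquad i\dot z_n=(V+Q[u])(x_n)\,z_n. \tag{8}$$

The phases of the $z_n$ play no role, so for $d=1$ the system is purely Newtonian. The potential $U$ is nonnegative, symmetric in the worlds, and invariant under translations and rotations. In particular, the exact Ehrenfest theorem of Ref. [3] carries over.

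Predictions are the equally weighted population means

$$\langle f\rangle=\frac1N\sum_nz_n^\dagger f(x_n)z_n .$$

Varying $u_k$ in Eq. (7) gives, for every Hermitian $f\in H^s$,

$$\langle\partial_kf\rangle=-\langle\{u_k,f\}\rangle-\frac2N(u_k,f)_s , \tag{9}$$

where braces denote the anticommutator. This is an exact rule for integrating by parts over finitely many worlds, and it is the basis of our proof.

### C. The quantum limit

Fix $T<\infty$. Let $\mathcal B$ be the class of smooth functions on $[0,T]\times\mathbb R^K$ that are bounded together with each of their spatial derivatives. Until Sec. V we assume $V=V_0+V_1$, where $V_0$ is scalar with Hessian in $\mathcal B$, and $V_1\in\mathcal B$. Equations (8) then have unique global solutions (Appendix A).

We call a smooth solution $\Psi$ *regular* on $[0,T]$ if it vanishes nowhere, if $\int|q|^2\rho_0\,dq<\infty$, and if

$$\Psi_0,\quad\nabla b,\quad\nabla v,\quad P,\quad b\cdot\nabla P\ \in\ \mathcal B .$$

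Spinless Gaussian packets in quadratic potentials are regular for every $T$. So is the double-slit solution of Ref. [3]: it is proportional to $e^{-\alpha_tq^2}\cosh(\beta_tq)$ with $\operatorname{Re}\beta_t>0$, so it has no zeros and $\tanh(\beta_tq)\in\mathcal B$. Section V gives dense families of examples.

Let $R_N$ be the least $R\ge1$ such that

$$\int_{|q|>R}|q|^2\rho_0\,dq\le\frac1N. \tag{10}$$

For Gaussian tails $R_N=O(\sqrt{\log N})$. If all moments of $\rho_0$ are finite, then $R_N=O(N^\epsilon)$ for every $\epsilon>0$.

Given the initial positions, we set

$$p_n(0)=v_0(x_n(0)),\qquad z_n(0)=\zeta_0(x_n(0)). \tag{11}$$

The wave function enters only through the initial data. Let $y_n(t)$ be the dBB trajectory starting at $x_n(0)$, and define the error by

$$\Delta_N(t)^2=\frac1N\sum_n\Big(|x_n-y_n|^2+|p_n-\dot y_n|^2+\operatorname{tr}\big[(z_nz_n^\dagger-P_t(y_n))^2\big]\Big).$$

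Constants $C$ may depend on $\Psi,V,T,K,d,s$, but never on $N$ or on the sampled positions.

**Theorem 1.** *Let $\Psi$ be regular on $[0,T]$. Draw the $x_n(0)$ independently from $\rho_0$, and evolve the worlds by Eqs. (8) and (11). Then*

$$\mathbb E\sup_{0\le t\le T}\Delta_N(t)\le C\varepsilon_N,\qquad \varepsilon_N=R_N^{K+2}\,N^{-\frac12+\frac{K+2}{2s}} . \tag{12}$$

*Moreover, for every Hermitian $f(q)$ with supremum norm and Lipschitz constant at most one,*

$$\sup_{0\le t\le T}\mathbb E\left|\langle f\rangle_t-\int\Psi_t^\dagger f\,\Psi_t\,dq\right|\le C\varepsilon_N. \tag{13}$$

Sampling already causes fluctuations of order $N^{-1/2}$ in $\langle f\rangle$ at $t=0$. For states with all moments finite, Eq. (13) comes arbitrarily close to this exponent when $s$ is large, in every dimension.

## III. Simple example: the HDW model

### A. Convergence of the trajectories

In this section $K=d=1$, and the worlds evolve with the original potential (6).

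**Theorem 2.** *Let $\Psi$ be regular on $[0,T]$, and let $N\ge2$. Place $x_n(0)$ at the $(n-\frac12)/N$ quantile of $\rho_0$, with $p_n(0)=v_0(x_n(0))$. Then no worlds collide on $[0,T]$, and*

$$\sup_{0\le t\le T}\Delta_N(t)\le CR_N^2N^{-1/2}. \tag{14}$$

For the double slit the bound is $O(N^{-1/2}\log N)$. This answers the convergence question raised for that example in Sec. VI of Ref. [3].

To prove the theorem, put $u_n=\frac12(g_n-g_{n-1})$, so that $U^{\rm HDW}=\frac12\sum_n u_n^2$. Define the real symmetric matrix $L$ by

$$(Lf)_n=\tfrac12\big[g_n^2(f_{n+1}-f_n)-g_{n-1}^2(f_n-f_{n-1})\big].$$

Since $\partial u_n/\partial x_m=-L_{nm}$, we have $\dot u=-Lp$ and $\dot p=Lu-V'$. The complex momenta $\pi_n=u_n+ip_n$ therefore obey the exact equation

$$\dot\pi_n=i(L\pi)_n-iV'(x_n). \tag{15}$$

Their quantum counterpart $c=\Psi'/\Psi=b+iv$ obeys $\partial_tc=\frac i2c''+icc'-iV'$.

Write $c_n=c(x_n)$ and $h_n=x_{n+1}-x_n$, with $h_0=h_N=\infty$. Because $c''$ and $c'''$ are bounded, Taylor's theorem gives

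$$(Lc)_n=u_nc'(x_n)+\tfrac12c''(x_n)+r_n,\qquad |r_n|\le C\big[\min(h_n,1)+\min(h_{n-1},1)\big].$$

Subtracting $\dot c_n=(\partial_tc+p_nc')(x_n)$ from Eq. (15), we find that $\xi_n=\pi_n-c_n$ satisfies

$$\dot\xi_n=i(L\xi)_n+ic'(x_n)\xi_n+ir_n . \tag{16}$$

The matrix $L$ has entries of order $N^2$, but it is symmetric. It therefore drops out of the time derivative of $\langle|\xi|^2\rangle=N^{-1}\sum_n|\xi_n|^2$.

Write $R=R_N$ and $\mathcal X=N^{-1}\sum_n|x_n-y_n|^2$. By Eq. (10), the mass of $\rho_0$ outside $[-2R,2R]$ is at most $1/(4N)$, so every world starts in this interval. As $v'$ is bounded, $y_N(t)-y_1(t)\le CR$. Also

$$\min(h_n,1)\le\min(y_{n+1}-y_n,1)+|x_n-y_n|+|x_{n+1}-y_{n+1}|$$

for $1\le n<N$. Squaring and summing gives $\langle|r|^2\rangle\le C(\mathcal X+R/N)$. Finally, $\dot x_n-\dot y_n=\operatorname{Im}\xi_n+v(x_n)-v(y_n)$. Hence

$$\frac d{dt}\big(\langle|\xi|^2\rangle+\mathcal X\big)\le C\big(\langle|\xi|^2\rangle+\mathcal X+R/N\big). \tag{17}$$

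For fixed $N$ this bounds the $x_n$, $p_n$ and $u_n$. It thus bounds $g_n=2(u_1+\dots+u_n)$, so the solution exists without collisions up to time $T$.

It remains to estimate $\xi_n=u_n-b(x_n)$ at $t=0$. Let $\Lambda_n$ be the piecewise linear function with $\Lambda_n(x_m)=\delta_{mn}$, constant outside $[x_1,x_N]$. Each gap has mass $1/N$, so $g_n/N$ is the average of $\rho$ over the $n$th gap. Integrating by parts and using $\rho'=2b\rho$,

$$u_n=N\int\Lambda_n\,b\,\rho\,dq .$$

Together with Eq. (10) and $|b|\le C(1+|q|)$, this gives $|\xi_n|\le CR$ for all $n$. For $1<n<N$ we also have

$$\xi_n=N\int\Lambda_n\,[b-b(x_n)]\,\rho\,dq+Nb(x_n)\int_{x_{n-1}}^{x_{n+1}}(\Lambda_n-\tfrac12)\rho\,dq .$$

On each adjacent gap, $\Lambda_n-\frac12$ integrates to zero and the variation of $\rho$ is at most $CR/N$. Thus $|\xi_n|\le CR^2(h_{n-1}+h_n)$. Multiplying the two bounds and summing gives $\sum_n|\xi_n|^2\le CR^4$. Grönwall's inequality applied to Eq. (17) now proves Eq. (14). ∎

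### B. Failure for random initial positions

The random initial positions suggested in Ref. [3] cannot be used in Theorem 2. For $V=0$, the exact spreading law of Ref. [3] can be written as

$$\operatorname{Var}x(t)=\operatorname{Var}[x(0)+tp(0)]+2t^2U^{\rm HDW}(0)/N,$$

where the variances are taken over the worlds. The Schwarz inequality gives $g_n^2\le8NU^{\rm HDW}$. Hence $\operatorname{Var}x(t)\ge t^2/(2Nh_{\min})^2$, where $h_{\min}$ is the smallest initial gap. For independent samples $h_{\min}=O(N^{-2})$ in probability, so the variance diverges with $N$ at every $t>0$. Theorem 1 shows that the potential (7) is free of this defect.

## IV. Convergence in any dimension

We now prove Theorem 1.

### A. Relative energy

The field $w$ need not lie in $H^s$, so we cut it off. Since $\nabla v$ is bounded, every dBB trajectory obeys $1+|y(t)|\le C_1(1+|y(0)|)$ for some $C_1\ge1$. Put $R=R_N$ and $R'=4C_1R$. Let $\theta(q)=\theta_0(q/R')$, where $\theta_0$ is a fixed smooth function with values in $[0,1]$, equal to one for $|q|\le1$ and zero for $|q|\ge2$. Define

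$$\tilde w=\theta w,\qquad\eta=u-\tilde w,\qquad e_n=p_n-v(x_n),\qquad\Pi=1-P .$$

Inside a population mean, $e_k$ denotes the $k$th component of the velocity error of the world concerned.

The relative energy is

$$\begin{aligned}
\mathcal E&=\tfrac12\langle|e|^2\rangle+\frac UN-\langle Q[\tilde w]\rangle+\frac{\|\tilde w\|_s^2}{2N}\\
&=\tfrac12\langle|e|^2+\eta_k\eta_k\rangle+\frac{\|\eta\|_s^2}{2N}.
\end{aligned} \tag{18}$$

The second line follows by expanding the quadratic functional in Eq. (7) about its maximum. We also need the spin and position errors,

$$\mathcal S=\langle\Pi\rangle=\frac1N\sum_n|\Pi(x_n)z_n|^2,\qquad\mathcal X=\frac1N\sum_n|x_n-y_n|^2 .$$

Let $\mathcal M=\mathcal E+\mathcal S+\mathcal X$. Since $v$ and $P$ are Lipschitz and $\operatorname{tr}[(zz^\dagger-P)^2]=2|\Pi z|^2$, we have $\Delta_N^2\le C\mathcal M$.

Introduce

$$G=V+Q[\tilde w],\qquad \delta Q=Q[u]-Q[\tilde w],\qquad\mathcal Lf=v\cdot\nabla f+i[G,f],\qquad\mathcal D=\partial_t+\mathcal L .$$

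Both $\mathcal L$ and $\mathcal D$ obey the product rule. They also obey

$$\mathcal D\partial_kf=\partial_k\mathcal Df-(\partial_kv_j)\partial_jf-i[\partial_kG,f], \tag{19}$$

and the same identity with $\mathcal L$ in place of $\mathcal D$. By Eq. (8),

$$\frac d{dt}\langle f\rangle=\big\langle\mathcal Df+e\cdot\nabla f+i[\delta Q,f]\big\rangle . \tag{20}$$

The following coefficient fields, which are independent of the worlds, will appear:

$$\begin{aligned}
B_k&=\partial_k\Pi-[\tilde w_k,\Pi],\\
F_k&=\partial_kG+D_tv_k,\\
J_k&=\mathcal D\tilde w_k+(\partial_kv_j)\tilde w_j+\tfrac12\partial_k\nabla\cdot v+iF_k .
\end{aligned}$$

### B. Two exact identities

We claim that

$$\dot{\mathcal S}=\langle\mathcal D\Pi+e_k\partial_k\Pi\rangle-\operatorname{Im}\langle\eta_kB_k\rangle+\frac1N\big(u_k,i[\eta_k,\Pi]\big)_s \tag{21}$$

and

$$\begin{aligned}
\dot{\mathcal E}={}&-\operatorname{Re}\big\langle(\partial_kv_j)(e_je_k+\eta_j\eta_k)+e_kF_k+\eta_kJ_k\big\rangle\\
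&+\frac1N\Big[(u,\mathcal Lu-\mathcal D\tilde w)_s-\big(u_j,(\partial_kv_j)\eta_k\big)_s+(\tilde w,\partial_t\tilde w)_s\Big].
\end{aligned} \tag{22}$$

No derivative of $\eta$ survives inside a population mean. Appendix B checks that all the test fields used below lie in $H^s$.

To prove Eq. (21), take $f=\Pi$ in Eq. (20). Suppressing the summed index $k$, we have $u^2-\tilde w^2=u\eta+\eta\tilde w=\tilde w\eta+\eta u$, and so

$$-2[\delta Q,\Pi]=\partial[\eta,\Pi]-[\eta,\partial\Pi]+(u\eta+\eta\tilde w)\Pi-\Pi(\tilde w\eta+\eta u).$$

Apply Eq. (9) with $f=i[\eta,\Pi]$. The terms $u\eta\Pi$ and $\Pi\eta u$ cancel, and $u\Pi\eta-\eta\Pi u=\tilde w\Pi\eta-\eta\Pi\tilde w$. What remains is

$$-2\langle i[\delta Q,\Pi]\rangle=i\langle B_k^\dagger\eta_k-\eta_kB_k\rangle-\frac2N\big(u_k,i[\eta_k,\Pi]\big)_s ,$$

which gives Eq. (21).

To prove Eq. (22), note that in each world

$$\dot e_j=-z^\dagger(F_j+\partial_j\delta Q)z-e_k\partial_kv_j .$$

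The derivative of $U/N$ is given by Eq. (20) with $f=Q[u]$ and $u$ held fixed. Subtract the derivative of $\langle Q[\tilde w]\rangle$. The commutators with $\delta Q$ cancel, and the term $\langle e\cdot\nabla\delta Q\rangle$ cancels against the kinetic contribution. The first line of Eq. (18) thus gives

$$\dot{\mathcal E}=-\big\langle(\partial_kv_j)e_je_k+e_kF_k\big\rangle+\big\langle\mathcal LQ[u]-\mathcal DQ[\tilde w]\big\rangle+\frac1N(\tilde w,\partial_t\tilde w)_s . \tag{23}$$

By Eq. (19),

$$\begin{aligned}
-2\big(\mathcal LQ[u]-\mathcal DQ[\tilde w]\big)={}&\partial_k(\mathcal Lu_k-\mathcal D\tilde w_k)+\{u_k,\mathcal Lu_k-\mathcal D\tilde w_k\}\\
&+\{\eta_k,\mathcal D\tilde w_k\}-(\partial_kv_j)\partial_j\eta_k-i[F_k,\eta_k].
\end{aligned}$$

By Eq. (9), the first two terms on the right have total mean $-(2/N)(u,\mathcal Lu-\mathcal D\tilde w)_s$. A further use of Eq. (9) gives

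$$-\big\langle(\partial_kv_j)\partial_j\eta_k\big\rangle=\big\langle(\partial_kv_j)\{\tilde w_j+\eta_j,\eta_k\}+(\partial_k\nabla\cdot v)\eta_k\big\rangle+\frac2N\big(u_j,(\partial_kv_j)\eta_k\big)_s .$$

The population means that are linear in $\eta$ add up to $2\operatorname{Re}\langle\eta_kJ_k\rangle$. Substitution in Eq. (23) proves Eq. (22).

### C. Stability

In the ball $|q|<R'$ we have $\tilde w=w$. There Eqs. (5) and (19), with $\partial_kP=\{P,\partial_kP\}$ and $P(\partial_kP)P=0$, give

$$\begin{aligned}
&\mathcal D\Pi=0,\qquad PF_kP=0,\qquad B_k=-2P(\partial_kP)\Pi,\\
&J_k=iF_k-i[F_k,P]=i(1+P)F_k\Pi .
\end{aligned} \tag{24}$$

By Appendix B, $F_k$ is a scalar plus a matrix bounded uniformly in $R$. The condition $PF_kP=0$ then bounds the scalar too, so $|F_k|\le C$ in the ball.

Any matrix $A$ with $PAP=0$ equals $A\Pi+\Pi AP$, and so satisfies $|z^\dagger Az|\le2|A||\Pi z|$ for unit $z$. Every world in the ball therefore obeys

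$$|z^\dagger F_kz|+|z^\dagger(\partial_k\Pi)z|+|B_kz|+|J_kz|\le C|\Pi z| .$$

These worlds contribute at most $C(\mathcal E+\mathcal S)$ to the population means in Eqs. (21) and (22).

Outside the ball, $\mathcal D\Pi$, $\partial_k\Pi$, $B_k$, $F_k$ and $J_k$ are all at most $C|q|$ (Appendix B). The remaining worlds thus contribute at most

$$C\mathcal E+\frac CN\sum_{|x_n|\ge R'}|x_n|^2 .$$

For such a world, either $|x_n|\le2|x_n-y_n|$ or $|y_n|>|x_n|/2$. In the second case the choice of $R'$ implies $|y_n(0)|>R$ and $|x_n|\le4C_1|y_n(0)|$. Hence the last term is at most $C(\mathcal X+\tau)$, where

$$\tau=\frac1N\sum_{|x_n(0)|>R}|x_n(0)|^2,\qquad\mathbb E\tau\le\frac1N .$$

For the Sobolev terms, Appendix B gives

$$|(u,\mathcal Lu)_s|\le C\|u\|_s^2,\qquad\|\tilde w\|_s^2+\|\partial_t\tilde w\|_s^2+\|\mathcal D\tilde w\|_s^2\le CR^{K+2}. \tag{25}$$

Multiplication by $\Pi$ or $\partial_kv_j$ is bounded on $H^s$. Since $u=\tilde w+\eta$, all the Sobolev terms in Eqs. (21) and (22) are at most $C(\mathcal E+R^{K+2}/N)$.

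Finally, $\dot x_n-\dot y_n=e_n+v(x_n)-v(y_n)$ gives $\dot{\mathcal X}\le C(\mathcal X+\mathcal E)$. Grönwall's inequality yields the deterministic estimate

$$\sup_{0\le t\le T}\mathcal M(t)\le C\big[\mathcal M(0)+\tau+R^{K+2}/N\big]. \tag{26}$$

For the initial data (11) we have $\mathcal M(0)=\mathcal E(0)$, and Appendix C shows that $\mathbb E\sqrt{\mathcal E(0)}\le C\varepsilon_N$. This proves Eq. (12).

To obtain Eq. (13), note that $\langle f\rangle_t$ differs from $N^{-1}\sum_n\operatorname{tr}(fP_t)(y_n(t))$ by at most $C\Delta_N(t)$. By equivariance, the $y_n(t)$ are independent samples from $\rho_t$. The latter average therefore has mean $\int\Psi_t^\dagger f\Psi_t\,dq$ and variance at most $1/N$. ∎

## V. Arbitrary quantum states

Nodes present a known obstruction. Distinct wave functions can have the same density and velocity, for instance two separated packets with different relative phases [3,4,18]. Initial data built from these two fields alone cannot give the correct evolution for both.

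Internal states remove the obstruction. A zero of a $\mathbb C^d$-valued function imposes $2d$ real conditions, so a small perturbation avoids zeros throughout space-time when $2d>K+1$. For $r$ spin-½ particles in three dimensions, $d=2^r$ and $K=3r$, and this holds for every $r\ge2$. For other systems, one extra level is enough.

**Theorem 3.** *Let $V$ be Hermitian and locally square integrable, with $H=-\frac12\nabla^2+V$ essentially self-adjoint on $C_c^\infty$. Let $\psi_t=e^{-itH}\psi_0$, where $\psi_0$ is any unit vector in $L^2(\mathbb R^K;\mathbb C^d)$. Suppose that either*

*(a) $2d>K+1$; or*

*(b) the worlds carry vectors in $\mathbb C^{d+1}$, with $\psi$ identified with $(\psi,0)$ and $V$ with $V\oplus0$.*

*Then there are potentials $V_N\in\mathcal B$ with $V_N\to V$ in $L^2_{\rm loc}$, and normalised states $\Psi_0^N\to\psi_0$ in $L^2$, with the following property. If $N$ worlds are sampled from $\Psi^N_0$ as in Theorem 1, and evolve by Eq. (8) with potential $V_N$, then*

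$$\lim_{N\to\infty}\ \sup_{0\le t\le T}\mathbb E\left|\langle f\rangle_t-\int\psi_t^\dagger f\,\psi_t\,dq\right|=0 \tag{27}$$

*for every $T<\infty$ and every bounded Lipschitz Hermitian $f$. In case (b), if $V\in\mathcal B$, one may take $V_N=V$.*

The hypothesis on $V$ includes many-body Coulomb interactions in three dimensions.

### A. Removing nodes

We first show that regular solutions approximate any solution $\psi$ with Schwartz initial data, on any interval $[0,T]$. For this step, assume $V\in C_c^\infty$ in case (a) and $V\in\mathcal B$ in case (b).

Fix an integer $a>K/2+1$. It suffices to find nearby solutions satisfying

$$|\Psi_t(q)|\ge c(1+|q|)^{-a},\qquad|\partial^\beta\Psi_t(q)|\le C_\beta(1+|q|)^{-a}\quad\text{for all }\beta, \tag{28}$$

with $c>0$. These bounds imply $b,v,P\in\mathcal B$, and hence regularity. They also give $R_N=O(N^{1/(2a-K-2)})$. Since $s>K+2$, we can and do take $a$ so large that $\varepsilon_N\to0$.

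Let $g(q)=(1+|q|^2)^{-a/2}\hat z$, where $\hat z$ is a constant unit vector. Appendix D shows that, for any potential in $C_c^\infty$,

$$|\partial^\beta(e^{-itH}g-g)(q)|\le C_\beta\,t\,(1+|q|)^{-a-1},\qquad 0\le t\le T. \tag{29}$$

It also shows that $\psi_t$ remains Schwartz, uniformly on $[0,T]$.

In case (a), take $\delta>0$. By Eq. (29), $\psi_t+\delta e^{-itH}g$ satisfies the upper bounds in Eq. (28) everywhere, and the lower bound outside some closed ball $\Omega$.

A Schwartz solution can be given any prescribed value at one space-time point, by choosing its data at that time. By compactness, there are finitely many Schwartz solutions $\phi_1,\dots,\phi_M$ whose values span $\mathbb C^d$ at every point of an open neighbourhood $O$ of $[0,T]\times\Omega$. Consider

$$\Psi=\psi+\delta e^{-itH}g+\sum_{l=1}^M\lambda_l\phi_l,\qquad\lambda\in\mathbb C^M .$$

The map $(t,q,\lambda)\mapsto\Psi$ is a submersion on $O\times\mathbb C^M$. Its zero set is thus a manifold of real dimension $K+1+2M-2d<2M$, whose projection to $\mathbb C^M$ has measure zero. Choose $\lambda$ outside this projection, small enough to preserve a lower bound outside $\Omega$. Then Eq. (28) holds. After normalisation, $\Psi_0$ is as close to $\psi_0$ as desired if $\delta$ and $\lambda$ are small.

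In case (b), let $\chi_t$ be the normalised scalar free solution with $\chi_0(q)\propto(1+|q/\ell|^2)^{-a/2}$. Rescaling Eq. (29) replaces $t$ by $t/\ell^2$. Hence $|\chi_t|\ge\frac12|\chi_0|$ on $[0,T]$ when $\ell$ is large. For every $0<\delta<1$, the solution

$$\Psi=\big(\sqrt{1-\delta}\,\psi,\ \sqrt\delta\,\chi\big) \tag{30}$$

then satisfies Eq. (28), and it tends to $(\psi,0)$ as $\delta\to0$. The internal state of each world records the ratio of $\psi$ to $\chi$, which supplies the missing relative phases.

### B. Passing to the limit

Choose Hermitian potentials $V^{(l)}\in C_c^\infty$ converging to $V$ in $L^2_{\rm loc}$. In case (b) with $V\in\mathcal B$, take $V^{(l)}=V$ instead. The corresponding Hamiltonians converge to $H$ on the common core $C_c^\infty$. By the Trotter–Kato theorem, their unitary groups converge strongly, uniformly on bounded time intervals [19].

Schwartz functions are dense in $L^2$. By Sec. V A, we can therefore choose a solution $\Psi^{(l)}$ for $V^{(l)}$ that is regular on $[0,l]$, with $\|\Psi_0^{(l)}-\psi_0\|_{L^2}\le1/l$. It follows that $\Psi_t^{(l)}\to\psi_t$ in $L^2$, uniformly on bounded time intervals.

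By Theorem 1 there is an increasing sequence $N_l$ such that the left side of Eq. (13), for $\Psi^{(l)}$ on $[0,l]$, is at most $1/l$ whenever $N\ge N_l$. Using $V^{(l)}$ and $\Psi_0^{(l)}$ for $N_l\le N<N_{l+1}$ proves Eq. (27). ∎

### C. Consequences

Approximating indicator functions by Lipschitz functions in Eq. (27) shows that the fraction of worlds in a region converges in probability to its Born weight, provided that the boundary has measure zero. This applies to pointer readings in any experiment described by Eq. (1). In particular, consider a Bell experiment whose setting devices are included in the system. For large $N$, the counts of worlds violate the same Bell inequalities as the quantum probabilities, with probability tending to one.

The limit (27) has no stated rate. A rate is available in the presence of nodes if $V\in\mathcal B$, $\psi_0$ is Schwartz, and weighted averages are allowed. Take $\delta=\frac12$ in Eq. (30). For any $\gamma<\frac12-\frac{K+2}{2s}$ and sufficiently large $a$, Theorem 1 shows that $2\langle f\oplus0\rangle_t$ approximates $\int\psi_t^\dagger f\psi_t\,dq$ with mean error $O(N^{-\gamma})$.

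## VI. Conclusions

We have shown that Schrödinger dynamics is the large-$N$ limit of a deterministic Hamiltonian system of equally weighted worlds. The original HDW model converges for regular solutions on the line when started at quantiles. The potential (7) extends the result to random initial data and to any number of particles with spin. With the preparation described in Sec. V, it reproduces the statistics of arbitrary states.

The results have limits. The potential (7) contains a fixed length, so it lacks the exact inverse-square scaling of the HDW potential. Theorem 3 perturbs the initial state, regularises general potentials, and may require an auxiliary level. We have not shown that worlds without internal states evolve correctly through a node.

Our constants also depend on $T$ and $K$. The theorems therefore do not imply efficient simulation of many-body systems. Nor do they answer the objection that repeated branching eventually thins out any fixed number of worlds [20]. Whether typical initial data relax towards quantum behaviour, as HDW asked, remains open.

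## Appendix A: Closed form of the potential and global existence

Define the real-linear map $S:H^s\to(\mathbb C^d)^N$ by $Sf=(f(x_n)z_n)_n$. Since $\Gamma$ is the reproducing kernel of $H^s$, the adjoint is

$$S^*\omega=\tfrac12\sum_n\Gamma(\cdot-x_n)(\omega_nz_n^\dagger+z_n\omega_n^\dagger).$$

Put $\gamma_k=\sum_n\partial_k\Gamma(\cdot-x_n)z_nz_n^\dagger$. The functional in Eq. (7) equals

$$\tfrac12(u_k,\gamma_k)_s-\tfrac12\big(u_k,(1+S^*S)u_k\big)_s .$$

Its unique maximiser satisfies $u_k=\frac12\gamma_k-S^*Su_k$. The maximum is

$$U=\frac18\sum_k\Big[\|\gamma_k\|_s^2-(S\gamma_k)\cdot(1+SS^*)^{-1}S\gamma_k\Big],$$

where the dot is the real inner product on $(\mathbb C^d)^N$.

This is a finite matrix expression in the $z_n$ and in derivatives of $\Gamma(x_m-x_n)$ of order at most two. Since $\hat\Gamma(\nu)\propto(1+|\nu|^2)^{-s}$ and $2s>K+4$, we have $\Gamma\in C^4\cap H^{s+2}$. Thus $U$ is $C^2$, and Eqs. (8) are locally well posed. We also have $u\in H^{s+1}$, and all its derivatives decay exponentially at infinity, as those of $\Gamma$ do.

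The norms $|z_n|$ are conserved. By Sobolev embedding, $0\le U\le CN\|u\|_s-\frac12\|u\|_s^2$, so $\|u\|_s\le CN$. The interworld forces are therefore bounded for fixed $N$. The external force grows at most linearly, so solutions are global.

## Appendix B: Bounds on the coefficients

All bounds here are uniform in $R\ge1$. For $|\beta|\ge1$ we have $(1+|q|)|\partial^\beta\theta|\le C_\beta$. Write $G=G_0+G_1$, where

$$\begin{aligned}
G_0&=V_0-\tfrac12\big(\nabla\theta\cdot b+\theta\,\nabla\cdot b+\theta^2|b|^2\big),\\
G_1&=V_1-\tfrac12\big(\nabla\theta\cdot\nabla P+\theta\,\nabla^2P+2\theta^2\,b\cdot\nabla P+\theta^2\,\partial_kP\,\partial_kP\big).
\end{aligned}$$

By regularity, $G_0$ is a scalar with $|\nabla G_0|\le C(1+|q|)$, and $G_1\in\mathcal B$. The same holds with $\theta$ replaced by one.

Equations (5) now give $D_tP\in\mathcal B$ and $|D_tv|\le C(1+|q|)$. They also show that $D_tb$ and all its spatial derivatives are $O(1+|q|)$. Moreover, $D_t\partial_kP=\partial_kD_tP-(\partial_kv_j)\partial_jP$ lies in $\mathcal B$.

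Next,

$$\mathcal D\tilde w=\theta D_tw+(v\cdot\nabla\theta)w+i\theta[G_1,w],\qquad\partial_t\tilde w=\theta(D_tw-v\cdot\nabla w).$$

Hence $\tilde w$, $\partial_t\tilde w$ and $\mathcal D\tilde w$, with all their spatial derivatives, are $O(1+|q|)$. They are supported in $|q|\le2R'$, which gives the second bound in Eq. (25). It also follows that $\mathcal D\Pi$ and $B_k$ are bounded, that $F_k$ and $J_k$ are $O(1+|q|)$, and that $F_k-\partial_kG_1$ is scalar.

By Appendix A, $\mathcal Lu=v\cdot\nabla u+i[G_1,u]$ lies in $H^s$. The commutator is a bounded operator on $H^s$. For the transport term, write

$$(u,v\cdot\nabla u)_s=\sum_{|\beta|\le s}c_\beta\int\operatorname{tr}\big[\partial^\beta u_k\,\partial^\beta(v\cdot\nabla u_k)\big]\,dq,$$

with constants $c_\beta>0$. The term in which $v$ is not differentiated integrates by parts to $-\frac12\int(\nabla\cdot v)\operatorname{tr}(\partial^\beta u_k\,\partial^\beta u_k)\,dq$. Every other term contains a bounded derivative of $v$ and at most $s$ derivatives on each factor $u_k$. This gives the first bound in Eq. (25).

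## Appendix C: Relative energy of a random sample

Throughout this appendix $t=0$, so that $e_n=0$ and $z_nz_n^\dagger=P(x_n)$. For $K$-tuples $\phi$ of Hermitian fields in $H^s$, define

$$|\phi|_N^2=\langle\phi_k\phi_k\rangle+\frac{\|\phi\|_s^2}N,\qquad|\phi|_*^2=\int\Psi^\dagger\phi_k\phi_k\Psi\,dq+\frac{\|\phi\|_s^2}N .$$

Then $2\mathcal E(0)=|\eta|_N^2$. Introduce the linear and bilinear forms

$$\begin{aligned}
\ell_q(\phi)&=\tfrac12\operatorname{tr}\big[P(\partial_k\phi_k+\{w_k,\phi_k\})\big](q)=\frac{\partial_k(\Psi^\dagger\phi_k\Psi)}{2\rho}(q),\\
\sigma_q(\phi,\phi')&=\operatorname{Re}\operatorname{tr}(P\phi_k\phi'_k)(q).
\end{aligned}$$

The second expression for $\ell_q$ follows from Eq. (3), and shows that $\int\ell_q\,\rho\,dq=0$.

Let $Y$ be the norm of $N^{-1}\sum_n\ell_{x_n}$ dual to $|\cdot|_*$. Let $Z$ be the Hilbert–Schmidt norm of $\int\sigma_q\rho\,dq-N^{-1}\sum_n\sigma_{x_n}$, with the first argument normed by $|\cdot|_*$ and the second by $N^{-1/2}\|\cdot\|_s$. Then

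$$|\phi|_*^2\le|\phi|_N^2+Z\,|\phi|_*|\phi|_N,$$

and so $|\phi|_*\le(1+Z)|\phi|_N$ for every $\phi$.

Taking $f=\eta_k$ in Eq. (9) and summing over $k$ gives

$$|\eta|_N^2=-\frac1N\sum_n\ell_{x_n}(\eta)+\operatorname{Re}\big\langle\eta_k(w_k-\tilde w_k)\big\rangle-\frac1N(\tilde w,\eta)_s .$$

The field $w-\tilde w$ vanishes for $|q|\le R$ and is $O(|q|)$ elsewhere. Using Eq. (25), we obtain

$$|\eta|_N\le Y(1+Z)+C\sqrt\tau+CR^{(K+2)/2}N^{-1/2}. \tag{C1}$$

To estimate $Y$ and $Z$, put $\Phi=(\phi_k\Psi)_k$ and $\alpha=(K+2)/(2s)$. Since $\Psi_0\in\mathcal B$, we have $\|\Phi\|_{H^s}\le C\|\phi\|_s$. The Sobolev inequality at length scale $h=N^{-1/(2s)}$ gives

$$|\Phi(q)|^2+|\nabla\Phi(q)|^2\le Ch^{-K-2}\big(\|\Phi\|_{L^2}^2+h^{2s}\|\Phi\|_{H^s}^2\big)\le CN^\alpha|\phi|_*^2 .$$

At unit scale it gives $|\phi(q)|^2+|\nabla\phi(q)|^2\le CN|\phi|_*^2$. With $\kappa(q)=\min(N^\alpha/\rho(q),N)$, it follows that

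$$\sigma_q(\phi,\phi)\le C\kappa(q)|\phi|_*^2,\qquad|\ell_q(\phi)|^2\le C(1+|q|^2)\kappa(q)|\phi|_*^2 .$$

The form $\sigma_q$ has rank at most $2dK$, and $\sigma_q(\phi',\phi')\le C\|\phi'\|_s^2$. Its squared Hilbert–Schmidt norm is therefore at most $CN\kappa(q)$.

Splitting the integral at $|q|=R$ and using Eq. (10),

$$I:=\int(1+|q|^2)\kappa\rho\,dq\le CR^{K+2}N^\alpha .$$

Both $Y$ and $Z$ are norms of averages of $N$ independent centred vectors in a Hilbert space. Hence $\mathbb EY^2\le CI/N$ and $\mathbb EZ^2\le CI$. The Schwarz inequality applied to Eq. (C1) gives $\mathbb E|\eta|_N\le CR^{K+2}N^{\alpha-1/2}=C\varepsilon_N$, as required.

## Appendix D: Propagation of algebraic tails

Let $V\in\mathcal B$. Let $\mathcal W_r$ be the space of functions $f$ with $q^\gamma\partial^\beta f\in L^2$ for all $|\gamma|\le r$ and all $\beta$. The group $e^{-itH}$ preserves each $\mathcal W_r$, with bounds uniform on compact time intervals. For $r=0$, this holds because the graph norm of $H^l$ is equivalent to the Sobolev norm of order $2l$. The general case follows by induction on $r$, using Duhamel's formula and $[H,q_k]=-\partial_k$. In particular, Schwartz data remain Schwartz.

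Now let $V\in C_c^\infty$. Then $H^lg$ and all its derivatives are $O((1+|q|)^{-a-2l})$. Choose an integer $M$ with $2M>K/2+1$, so that $H^Mg\in\mathcal W_{a+1}$. Taylor's formula gives

$$e^{-itH}g-g=\sum_{l=1}^{M-1}\frac{(-it)^l}{l!}H^lg+\int_0^t\frac{(t-t')^{M-1}}{(M-1)!}\,e^{-it'H}(-iH)^Mg\,dt' .$$

Each term in the sum satisfies Eq. (29). The integrand is bounded in $\mathcal W_{a+1}$, so the remainder satisfies Eq. (29) by Sobolev embedding.
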